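\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{criterion}{Lifting criterion}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Bd}{\operatorname{Bd}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\let\phi\varphi

\begin{document}

\title{\large\bf LIFTING BRAIDS BY ISOLATING ONE SHEET}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Mulazzani and Piergallini proved that the braids which lift to a
simple branched covering of $B^2$ form a group generated by finitely many
liftable powers of half-twists. We give a short proof of this theorem, by
Hurwitz moves and induction on the number of branch points. It applies to all
simple coverings, connected or not. It needs no separate study of the coverings
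$B^2\to B^2$ and no analysis of how arcs intersect. The classification of simple
coverings, on which it relies, is reproved along the way.

\medskip\noindent
{\sl Key words and phrases\/}: simple branched covering, liftable braid,
half-twist, Hurwitz move.

\smallskip\noindent
{\sl 2020 Mathematics Subject Classification\/}: 57M12, 20F36.
\end{abstract}

\section*{Introduction}

Let $F$ be a compact surface, possibly disconnected. A map $p:F\to B^2$ is a
{\sl simple branched covering} of {\sl order} $d$ if it is an ordinary
$d$-sheeted covering away from a finite set $B_p\subset\Int B^2$ of {\sl branch
points}, while over a small disk around each branch point it consists of one
copy of the complex squaring map and $d-2$ homeomorphisms. Two coverings are
{\sl equivalent} if some orientation preserving homeomorphism of $B^2$ lifts to
a homeomorphism between them.

We fix a point $*\in S^1$ and number the points of $p^{-1}(*)$, which we call
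{\sl sheets}. This gives the {\sl monodromy}
$\phi:\pi_1(B^2-B_p,*)\to\Sigma_d$. Its value $\omega$ on the clockwise boundary
loop is the {\sl total monodromy}.

\medskip
{\sl All coverings are simple unless otherwise stated, and $n$ is the number of
branch points. Permutations and braids act on the right. Arcs and systems of
arcs are taken up to isotopy of $B^2$ fixing $S^1\cup B_p$.}
\medskip

We use the language of \cite{BW85} and \cite{MP01}. A {\sl curve} is a simple
arc from $*$ to a branch point, with interior in $\Int B^2-B_p$. The clockwise
loop around a curve $\alpha$ has a transposition $\phi(\alpha)$ as its
monodromy. A {\sl fundamental system}, or just a {\sl system}, is a sequence
$A=(\alpha_1,\dots,\alpha_n)$ of curves meeting only at $*$, listed in clockwise
order. Every curve belongs to a system. The sequence
$\phi(\alpha_1),\dots,\phi(\alpha_n)$ is the {\sl word} of $A$, and its product
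is $\omega$.

The braid group $\cB_n$ is the group of isotopy classes of homeomorphisms of
$(B^2,B_p)$ which are the identity on $S^1$. A braid is {\sl liftable} if it is
covered by a homeomorphism of $F$ which is the identity on $\Bd F$. The liftable
braids form a subgroup $\cL_p\subset\cB_n$. By covering space theory, they are
the braids which preserve $\phi$. As the loops around the curves of a system
generate $\pi_1(B^2-B_p,*)$, this can be said as follows.

\begin{criterion}
Let $A$ be any system. A braid $g$ is liftable if and only if $A$ and $(A)g$
have the same word.
\end{criterion}

The classification of coverings is well known (see \cite{BE84}, \cite{Kl88},
\cite{MP01}). We prove it in Section \ref{words/sec}, in the slightly sharper
form that we need.

\begin{thmA}
Connected simple coverings of $B^2$ are classified up to equivalence by the
order, the number of branch points and the conjugacy class of the total
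monodromy.
\end{thmA}

An {\sl interval} is a simple arc between two branch points, with interior in
$\Int B^2-B_p$. The same name and symbol are used for the counterclockwise
half-twist around it. Our purpose is to give a simpler proof of the main theorem
of Mulazzani and Piergallini \cite{MP01}.

\begin{thmB}
For every simple branched covering $p:F\to B^2$, the group $\cL_p$ is generated
by finitely many liftable powers of intervals.
\end{thmB}

Coverings of order $3$ had been treated by Birman and Wajnryb \cite{BW85}, and
the case $F=B^2$ had been studied by Catanese and Wajnryb \cite{CW91} in terms
of generic polynomials. Explicit generating sets were given in \cite{MP01} for
$F=B^2$, by Apostolakis \cite{Ap03} in order $4$, and by Wajnryb and
Wi\'sniowska-Wajnryb \cite{WW12} in general. We neither use nor recover these
explicit sets. Recent applications of Theorem B and its refinements can be found
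in \cite{Mu25} and \cite{We26}.

The proof in \cite{MP01} first settles the case $F=B^2$, by listing the curves
and intervals which cross a canonical system at most once and reducing all
curves to these. It then treats the other coverings by a second reduction of
intersection numbers. We replace both parts by one argument on words.

The idea is to fix a sheet $z$ and to look at the curves whose monodromy fixes
$z$. In the complement of such a curve there is, by induction, essentially one
way of detaching $z$ from the other sheets. A Hurwitz move changes a single
curve of a system, so this way of detaching $z$ is passed on from each system to
the next. Only two situations need attention: when $z$ is left in a component
with two sheets (Lemma \ref{heavy/thm}), and when all the curves of a system
move $z$ (Lemma \ref{red/thm}). Section \ref{induction/sec} sets up the
induction and Section \ref{connected/sec} carries out this argument.

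The induction on $n$ through the stabilizer of a curve comes from \cite{MP01},
and so does the use of curves that split off a trivial sheet, called regular
there when $F=B^2$. The manipulations of words in Section \ref{words/sec} are
classical and go back to Clebsch \cite{Cl73}. Checking a connectivity statement
one generator at a time is a familiar device for mapping class groups; see
\cite{Pu08}.

\section{Words and branched coverings of $B^2$\label{words/sec}}

A {\sl word} is a finite sequence of transpositions in $\Sigma_d$, its {\sl
letters}. We separate letters and subwords by dots, and write $t^{[k]}$ for the
word made of $k$ letters equal to $t$. The {\sl components} of a word are the
orbits of the group generated by its letters, and the word is {\sl connected} if
there is only one. For the word of a system, they correspond to the components
of $F$.

The {\sl (Hurwitz) moves} are the two mutually inverse substitutions
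$$s\cdot t\;\mapsto\; sts\cdot s\,,\qquad s\cdot t\;\mapsto\; t\cdot tst$$
on consecutive letters. We write $w\approx w'$ if $w$ and $w'$ are related by
moves. Moves preserve the product, the components, and the number of letters in
each component. They allow us to {\sl slide} a letter or a subword, unchanged,
to any position. The letters it passes get conjugated by its product or by the
inverse of that product.

Sliding first the pair $t\cdot t$ and then the letter $s$ to the right, we get
$t\cdot t\cdot s\approx s\cdot t\cdot t\approx sts\cdot sts\cdot s$. So a pair
of equal letters can pass any letter $s$ without altering it, and we may choose
whether or not the pair is conjugated by $s$. Hence
\begin{equation}\label{pair/eq}
t\cdot t\cdot v\;\approx\; t'\cdot t'\cdot v\qquad\text{and}\qquad
v\cdot t\cdot t\;\approx\; v\cdot t'\cdot t'
\end{equation}
whenever $t'$ is conjugate to $t$ by an element of the group generated by the
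letters of $v$.

Given a sheet $z$, we call {\sl red} the letters $r_c=(c\;z)$ which move $z$,
and {\sl black} all the others. A word is black if all its letters are.

\begin{lemma}\label{normal/thm}
Let $w$ be a word with product $\pi$, and suppose that the component $C$ of $z$
has at least two sheets. Then $w\approx r_c^{[k]}\cdot u$, with $k\geq1$ and $u$
black. In any such expression, $C-\{z\}$ is a component of $u$. If $\pi$ moves
$z$, then $k$ is odd and $(c)\pi=z$, and otherwise $k$ is even.

If $C$ has at least three sheets, then we can take $k\leq 2$, and when $k=2$ we
can choose $c$ freely in $C-\{z\}$.
\end{lemma}

\begin{proof}
Among the words related to $w$ by moves, take one with the fewest red letters.
Sliding the black letters to the right does not change that number. Two
consecutive red letters must be equal, because
$r_a\cdot r_b\approx(a\;b)\cdot r_a$ for $a\neq b$. So we reach the form
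$r_c^{[k]}\cdot u$. In a word of this form $z$ is joined to no sheet but $c$,
hence $C-\{z\}$ is a component of $u$. The claims about $\pi$ hold because $u$
fixes $z$.

If $k\geq2$, then by (\ref{pair/eq}) we can replace the last two red letters by
$r_{c'}\cdot r_{c'}$, for any $c'\in C-\{z\}$. If $k\geq3$ and $c'\neq c$, this
creates two consecutive distinct red letters, contrary to minimality.
\end{proof}

\begin{lemma}\label{classification/thm}
Two words with the same product, the same components and the same number of
letters in each component are related by moves. Moreover, if
$r_c^{[k]}\cdot u\approx r_c^{[k]}\cdot u'$ with $u$ and $u'$ black, then
$u\approx u'$.
\end{lemma}

\begin{proof}
We use induction on the length. Choose $z$ in a component $C$ with at least two
sheets. By Lemma \ref{normal/thm}, the two words can be brought to the forms
$r_c^{[k]}\cdot u$ and $r_c^{[k]}\cdot u'$ with the same $c$ and $k$. (If $C$
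has two sheets, then $k$ is the number of letters in $C$.) The components of $u$
and of $u'$ are obtained by splitting $C$ into $\{z\}$ and $C-\{z\}$. So $u$ and
$u'$ again satisfy the hypotheses, and $u\approx u'$. This last step also
proves the second assertion.
\end{proof}

We now recall how moves act on systems. Two consecutive curves $\alpha,\beta$ of
a system determine an interval $x$, obtained by pushing $\alpha\cup\beta$ off
$*$ into the angle between them. One of the braids $x^{\pm1}$ sends the pair
$(\alpha,\beta)$ to a pair $(\beta',\alpha)$, the other sends it to a pair
$(\beta,\alpha')$, and both fix the remaining curves. The new curves $\beta'$
and $\alpha'$ depend only on $\alpha$ and $\beta$. These two operations act on
the word as the two moves, and we call them moves too. Thus any sequence of
moves on the word of a system can be performed on the system itself. In
particular, we can slide curves without changing them.

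The following facts about the disk are standard \cite{Ar47}, \cite{Bi74}. The
second one is the first one applied to the disk cut along a curve.

\begin{itemize}
\item[(S1)] $\cB_n$ acts freely and transitively on the systems. It is generated
by the $n-1$ intervals determined by any one system, and any two systems are
related by moves.
\item[(S2)] Two systems with the same first curve, or with the same last curve,
are related by moves on the other $n-1$ curves. The braid taking one to the
other is supported in the disk cut along the common curve.
\end{itemize}

\begin{proof}[Proof of Theorem A]
The three data are clearly invariant. If they agree for two connected coverings,
we number the sheets so that the total monodromies are equal. By Lemma
\ref{classification/thm}, the coverings have systems with the same word. A
homeomorphism of $B^2$ taking one system to the other matches the monodromies,
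so it lifts.
\end{proof}

\section{Liftable powers of intervals\label{induction/sec}}

Let $\cI_p\subset\cL_p$ be the subgroup generated by all the liftable powers of
intervals. Two curves are {\sl equivalent}, written $\alpha\sim\beta$, if they
lie in the same $\cI_p$-orbit. The {\sl class} of a curve is its orbit.

\begin{lemma}\label{two/thm}
Let $\alpha,\beta$ be consecutive curves of a system, and let $x$, $\alpha'$,
$\beta'$ be as above.
\begin{itemize}
\item[\rm(a)] If $\phi(\alpha)=\phi(\beta)$, then $x$ is liftable and
$\alpha\sim\beta$.
\item[\rm(b)] If $\phi(\alpha)$ and $\phi(\beta)$ are disjoint, then $x^2$ is
liftable and $\beta'\sim\beta$.
\item[\rm(c)] Otherwise, $x^3$ is liftable and $\beta'\sim\alpha'$.
\end{itemize}
\end{lemma}

\begin{proof}
One of $x^{\pm1}$ acts by $\beta'\mapsto\alpha\mapsto\beta\mapsto\alpha'$, and
its powers iterate the same move. In the three cases, the word is restored after
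$1$, $2$ and $3$ iterations respectively.
\end{proof}

We will prove that $\cL_p=\cI_p$ by induction on $n$. For $n\leq1$ the braid
group is trivial.

\medskip
{\sl From now on $n\geq2$, and we assume that $\cL_q=\cI_q$ for every simple
covering $q$ with fewer than $n$ branch points.}

\begin{lemma}\label{induction/thm}
If two systems have the same word, and the same first curve or the same last
curve, then the braid taking one to the other belongs to $\cI_p$.
\end{lemma}

\begin{proof}
Cutting along the common curve leaves a disk $D$, over which $p$ restricts to a
covering $q$ with $n-1$ branch points. The other curves of either system form a
system for $q$, with the same monodromies. By the lifting criterion, a braid
supported in $D$ is liftable for $q$ exactly when it is liftable for $p$. So, by
(S2), our braid lies in $\cL_q=\cI_q\subset\cI_p$.
\end{proof}

\begin{lemma}\label{disconnected/thm}
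If $p$ is branched on at least two components of $F$, then $\cL_p=\cI_p$.
\end{lemma}

\begin{proof}
Fix one such component. Call a branch point {\sl inner} if the branching over it
occurs in that component, and {\sl outer} otherwise. Choose a system in which
the $m$ curves ending at inner points come first, and use its intervals as the
generators for drawing braid diagrams.

A braid $g\in\cL_p$ permutes the inner points. Changing a crossing between an
inner and an outer strand multiplies $g$ by $x^{\pm2}$, where $x$ is an interval
from an inner point to an outer one, and $x^2\in\cI_p$ by Lemma
\ref{two/thm}(b). So we may assume that the inner strands pass over all the
outer ones. Then $g=g_1g_2$, where $g_1$ is a braid on the first $m$ strands and
$g_2$ a braid on the last $n-m$. Each factor acts on its own part of the word,
so both are liftable. Since $g_1$ fixes the last curve and $g_2$ the first one,
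Lemma \ref{induction/thm} applies to both.
\end{proof}

\section{Liftable braids of a connected covering\label{connected/sec}}

In this section $F$ is connected and $d\geq3$. We choose two distinct sheets $y$
and $z$, with $(y)\omega=z$ if $\omega\neq\id$, and arbitrarily if $\omega=\id$.

\medskip
{\sl Colors refer to this sheet $z$, a curve has the color of its monodromy, and
$t$ denotes the letter $r_y=(y\;z)$.}
\medskip

A system is {\sl sorted} of {\sl weight} $k$ if its word is $t^{[k]}\cdot u$
with $u$ black. Note that $u$ is not empty, since $d\geq3$. A sorted system is
{\sl normal} if $\omega\neq\id$ and $k=1$, or if $\omega=\id$ and $k=2$. It is
{\sl heavy} if $\omega\neq\id$ and $k\geq3$. Normal systems exist by Lemma
\ref{normal/thm}.

Our goal is to show that the first curves of all the normal systems are
equivalent. To this end, we attach a class of curves first to each black curve
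and then to each system.

\begin{lemma}\label{unique/thm}
Two sorted systems with the same weight and the same last curve have equivalent
first curves.
\end{lemma}

\begin{proof}
By (S2), deleting the last letters leaves words
$t^{[k]}\cdot u\approx t^{[k]}\cdot u'$. Then $u\approx u'$ by Lemma
\ref{classification/thm}. These moves give the two systems the same word,
without affecting the first and last curves. Now apply Lemma
\ref{induction/thm}.
\end{proof}

\begin{lemma}\label{sort/thm}
Let a system have word $v\cdot s$ or $v\cdot s\cdot s'$, where $s$ and $s'$ are
distinct black letters. Then moves within $v$ make the system normal, unless
$\omega\neq\id$ and $\{y,z\}$ is a component of $v$ containing $k\geq3$ letters.
In that case they can make it heavy of weight $k$, and cannot make it sorted of
any other weight.
\end{lemma}

\begin{proof}
If $\omega\neq\id$, the product of $v$ sends $y$ to $z$, and the claims follow
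from Lemma \ref{normal/thm}. If $\omega=\id$, the product of $v$ is $s$ or
$s's$, so it fixes $z$. The two sheets moved by $s$ lie in one cycle of this
product, and so do those moved by $s'$. Hence $v$ is connected, like the whole
word, and Lemma \ref{normal/thm} applies with $k=2$ and $c=y$.
\end{proof}

A black curve $\delta$ is {\sl good} if it is the last curve of a normal system.
We then define $\lambda(\delta)$ to be the class of the first curve of that
system. This is well defined by Lemma \ref{unique/thm}. Since the elements of
$\cI_p$ preserve words and classes, $\lambda(\delta)$ depends only on the class
of $\delta$. The next lemma will let us extend $\lambda$ to the other black
curves.

\begin{lemma}\label{heavy/thm}
Let $\nu$ be the first curve of a heavy system. Call a system {\rm
$\nu$-special} if it starts with $\nu$ and has word
$t\cdot r_c\cdot r_c\cdot u$, with $c\neq y$ and $u$ black. Such systems exist,
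their last curves are good, and $\lambda$ takes the same value $\mu(\nu)$ on all
these last curves.
\end{lemma}

\begin{proof}
In the given heavy system, the word following the first letter is connected and
its product fixes $z$. By (S2), the same holds in every system starting with
$\nu$. So, by Lemma \ref{normal/thm}, $\nu$-special systems exist, and in each
of them the sheets other than $z$ form one component of $u$.

By (\ref{pair/eq}) we have
$t\cdot r_c\cdot r_c\approx t\cdot(c\;y)\cdot(c\;y)$. Thus a $\nu$-special
system becomes normal after moves on its first three curves. It follows that its
last curve is good, and that the value of $\lambda$ on it, which we call the
value of the system, is not affected by moves within $u$.

Take two $\nu$-special systems with the same $c$. By (S2) and Lemma
\ref{classification/thm}, moves within $u$ give them the same word. Then they
differ by an element of $\cI_p$, by Lemma \ref{induction/thm}, so they have the
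same value.

It remains to vary $c$. Apply Lemma \ref{normal/thm} to $u$, with $y$ in the
role of $z$, and slide the letters which fix $y$ to the left. This gives
$u\approx u_1\cdot u_2$, where $u_2$ is not empty and the sheets other than $y$
and $z$ form one component of $u_1$. By (\ref{pair/eq}), moves within
$r_c\cdot r_c\cdot u_1$ replace $c$ by any sheet other than $y$ and $z$. They
change neither the first curve nor the last one, so they preserve the value.
\end{proof}

Let $\delta$ be a black curve which is not good. By Lemma \ref{sort/thm} and
(S2), it is the last curve of a heavy system, whose weight is determined by
$\delta$. We put $\lambda(\delta)=\mu(\nu)$, where $\nu$ is the first curve of
that system. The class of $\nu$ is determined by $\delta$, by Lemma
\ref{unique/thm}, and $\mu(\nu)$ depends only on that class. So $\lambda$ is now
defined on all black curves, and it is still constant on classes.

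\begin{lemma}\label{black/thm}
All the black curves of a system have the same value of $\lambda$. For a heavy
system with first curve $\nu$, this value is $\mu(\nu)$.
\end{lemma}

\begin{proof}
Any black curve $\delta$ of a sorted system can be slid to the end. The system
stays sorted, with the same weight and the same first curve $\nu$. If it is
normal, then $\lambda(\delta)$ is the class of $\nu$.

Suppose it is heavy. If $\delta$ is not good, then $\lambda(\delta)=\mu(\nu)$ by
definition. If $\delta$ is good, then $\{y,z\}$ is not a component of the first
$n-1$ letters, by Lemma \ref{sort/thm} and (S2). The word obtained by deleting
the first and last letters still contains $t$, so in it the component of $z$ has
at least three sheets. Its product fixes $z$. By Lemma \ref{normal/thm}, moves
within it make the system $\nu$-special, and again $\lambda(\delta)=\mu(\nu)$.

Finally, take two black curves of an arbitrary system and slide them to the last
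two positions. If they have the same monodromy, they are equivalent by Lemma
\ref{two/thm}(a). Otherwise, by Lemma \ref{sort/thm}, they both belong to one
normal or heavy system, and we are in one of the previous cases.
\end{proof}

For a system $A$ containing a black curve, we denote this common value by
$\Lambda(A)$.

Now let $A=(\alpha_1,\dots,\alpha_n)$ be a system of red curves. Call $i$ a {\sl
break} of $A$ if $\phi(\alpha_i)\neq\phi(\alpha_{i+1})$. There is at least one,
since $d\geq3$. At a break, each of the two moves creates a black curve, and
these two curves are equivalent by Lemma \ref{two/thm}(c). Let $\lambda_i$ be
the value of $\lambda$ on them. It depends only on $\alpha_i$ and
$\alpha_{i+1}$.

\begin{lemma}\label{red/thm}
In a system of red curves, $\lambda_i=\lambda_j$ for all breaks $i<j$.
\end{lemma}

\begin{proof}
(1) $j\geq i+2$. Performing a move at each of the two breaks, we get a system
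containing both black curves, and Lemma \ref{black/thm} applies.

\smallskip
In the remaining cases $j=i+1$. Let $\alpha,\beta,\gamma$ be the curves in
positions $i,i+1,i+2$. A move at $i$ turns them into $(\delta,\alpha,\gamma)$
and a move at $j$ turns them into $(\alpha,\gamma,\delta')$, with $\delta$ and
$\delta'$ black. We must show that $\lambda(\delta)=\lambda(\delta')$.

\smallskip
(2) $\phi(\alpha)\neq\phi(\gamma)$. In both of the new systems, a move on the
pair $(\alpha,\gamma)$ creates the same black curve $\varepsilon$. Hence
$\lambda(\delta)=\lambda(\varepsilon)=\lambda(\delta')$ by Lemma
\ref{black/thm}.

\smallskip
(3) $\phi(\alpha)=\phi(\gamma)$. The three letters are $r_a\cdot r_b\cdot r_a$,
and their product $(a\;b)$ is black. So the other curves stay red when we slide
$\alpha,\beta,\gamma$ to the end, and we may assume $i=n-2$. If there is a break
$l\leq n-4$, then $\lambda_i=\lambda_l=\lambda_j$ by (1). Otherwise the word is
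$r^{[m]}\cdot r_a\cdot r_b\cdot r_a$, with $r$ red and $m=n-3$. Then
$\omega=r^m(a\;b)\neq\id$, so $\omega$ sends $y$ to $z$. This forces $m$ to be
odd and $r=t$.

If $y\notin\{a,b\}$, then $n-3$ is a break, and
$\lambda_i=\lambda_{n-3}=\lambda_j$ by (2) and (1). So let $\{a,b\}=\{y,c\}$.
After sliding $\delta$ to the end of its system, we have two systems with the
same first curve $\nu$, ending with $\delta$ and $\delta'$. Their words are, in
some order,
$$t^{[m+2]}\cdot(y\;c)\qquad\text{and}\qquad
t^{[m]}\cdot r_c\cdot r_c\cdot(y\;c)\,.$$
The first is heavy. The second is $\nu$-special if $m=1$. If $m\geq3$, we make
it heavy by conjugating the pair $r_c\cdot r_c$ by the preceding $t$, as in
(\ref{pair/eq}), which keeps the first and last curves. By Lemmas
\ref{heavy/thm} and \ref{black/thm}, we get
$\lambda(\delta)=\mu(\nu)=\lambda(\delta')$.
\end{proof}

For a system $A$ of red curves, we let $\Lambda(A)$ be the common value of the
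$\lambda_i$. Thus $\Lambda$ is defined on all systems, and
$\Lambda((A)g)=\Lambda(A)$ for every $g\in\cI_p$.

\begin{lemma}\label{constant/thm}
$\Lambda$ is constant. In particular, the first curves of all the normal systems
are equivalent.
\end{lemma}

\begin{proof}
By (S1), it is enough to compare a system $A$ with the system $A'$ obtained by a
move $(\alpha,\beta)\mapsto(\beta',\alpha)$. They share all their curves except
$\beta$ and $\beta'$. If a shared curve is black, then $\Lambda(A)=\Lambda(A')$.
So assume that all the shared curves, including $\alpha$, are red, and consider
the three cases of Lemma \ref{two/thm}.

In case (a), $A'$ is the image of $A$ by an element of $\cI_p$. In case (b),
$\beta$ and $\beta'$ are equivalent black curves. In case (c), exactly one of
$\beta$ and $\beta'$ is black. Then one of the two systems is red with a break
at this position, and the other contains the black curve created at that break.
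In each case $\Lambda(A)=\Lambda(A')$.

For the last assertion, note that the value of $\Lambda$ on a normal system is
the class of its first curve.
\end{proof}

\begin{proof}[Proof of Theorem B]
We complete the inductive step. Components of $F$ on which $p$ is unbranched
have no effect on liftability. So, by Lemma \ref{disconnected/thm}, we may
assume that $F$ is connected. If $d=2$, every braid is liftable and
$\cL_p=\cI_p$ by (S1).

Let $d\geq3$, let $A$ be a normal system and let $g\in\cL_p$. Then $(A)g$ is
normal too. By Lemma \ref{constant/thm}, there is $h\in\cI_p$ such that $A$ and
$(A)gh$ have the same first curve. They also have the same word, so
$gh\in\cI_p$ by Lemma \ref{induction/thm}. Hence $g\in\cI_p$, and we conclude
that $\cL_p=\cI_p$.

Finally, there are only finitely many words of length $n$, so $\cL_p$ has finite
index in $\cB_n$ by the lifting criterion. It is therefore finitely generated.
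Writing each of finitely many generators as a product of liftable powers of
intervals, we obtain a finite generating set of the required kind.
\end{proof}

We close by noting that simplicity, which is part of the definition of $\cL_p$
in \cite{MP01}, cannot be dropped from Theorem B. Take $n=3$ and the regular
covering whose group is the largest quotient of $\pi_1(B^2-B_p,*)$ of exponent
$3$ and nilpotency class $2$. For every interval $x$, the power $x^k$ is
liftable only if $6$ divides $k$. The quotient of $\cB_3$ by the sixth powers of
all intervals is infinite, because it maps onto the $(2,3,6)$ triangle group. So
the liftable powers of intervals generate a subgroup of infinite index, whereas
the liftable braids form one of finite index.

\begin{thebibliography}{99}

\bibitem{Ap03} N. Apostolakis, {\sl On 4-fold covering moves}, Algebr. Geom.
Topol. {\bf 3} (2003), 117--145.

\bibitem{Ar47} E. Artin, {\sl Theory of braids}, Ann. of Math. {\bf 48} (1947),
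101--126.

\bibitem{BE84} I. Berstein and A. L. Edmonds, {\sl On the classification of
generic branched coverings of surfaces}, Illinois J. Math. {\bf 28} (1984),
64--82.

\bibitem{Bi74} J. S. Birman, {\sl Braids, links, and mapping class groups}, Ann.
of Math. Studies {\bf 82}, Princeton Univ. Press, 1974.

\bibitem{BW85} J. S. Birman and B. Wajnryb, {\sl 3-fold branched coverings and
the mapping class group of a surface}, in Geometry and Topology, Lecture Notes
in Math. {\bf 1167}, Springer, 1985, 24--46.

\bibitem{CW91} F. Catanese and B. Wajnryb, {\sl The fundamental group of generic
polynomials}, Topology {\bf 30} (1991), 641--651.

\bibitem{Cl73} A. Clebsch, {\sl Zur Theorie der Riemann'schen Fl\"ache}, Math.
Ann. {\bf 6} (1873), 216--230.

\bibitem{Kl88} P. Kluitmann, {\sl Hurwitz action and finite quotients of braid
groups}, in Braids, Contemp. Math. {\bf 78}, Amer. Math. Soc., 1988, 299--325.

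\bibitem{Mu25} A. Mukherjea, {\sl Higher degree covering moves for
3-manifolds}, arXiv:2507.15141.

\bibitem{MP01} M. Mulazzani and R. Piergallini, {\sl Lifting braids}, Rend.
Istit. Mat. Univ. Trieste {\bf 32}, Suppl. 1 (2001), 193--219;
arXiv:math/0107117.

\bibitem{Pu08} A. Putman, {\sl A note on the connectivity of certain complexes
associated to surfaces}, Enseign. Math. {\bf 54} (2008), 287--301.

\bibitem{WW12} B. Wajnryb and A. Wi\'sniowska-Wajnryb, {\sl Lifting of
homeomorphisms to branched coverings of a disk}, Fund. Math. {\bf 217} (2012),
95--122.

\bibitem{We26} H. Wen, {\sl The rational Picard group of simple Hurwitz spaces},
arXiv:2611.37988.

\end{thebibliography}

\end{document}
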